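\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\XX{{\mathbb X}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\Of{{\mathcal{O}}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\Lie{\operatorname{Lie}}
\def\conv{\operatorname{conv}}
\def\diag{\operatorname{diag}}

\begin{document}
\sloppy
\title{Expanding measures on epimorphic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
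A probability measure on a semisimple Lie group $H$ is $H$-expanding if its random products expand
every non-zero vector in every non-trivial irreducible representation. We prove that every algebraic
epimorphic subgroup of $H$ carries an $H$-expanding measure with finite support. This answers a question
of Prohaska, Sert and Shi. More generally, we describe all $H$-expanding measures with finite first moment,
and all subgroups, algebraic or not, that carry an $H$-expanding measure. It follows that $H$-expansion can be
tested in a single representation and is an open condition.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Let $H$ be a non-trivial connected semisimple real Lie group with finite center and without compact factors, and $\mu$
be a Borel probability measure on $H$. All representations in this paper are finite-dimensional. The measure $\mu$
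is {\it uniformly expanding} on a real $H$-module $V$ if for every non-zero $v\in V$ one has
$$
\liminf_{n\to\infty}\frac1n\log\|g_n\cdots g_1v\|>0
$$
for $\mu^{\NN}$-almost all sequences $(g_1,g_2,\dots)$. It is {\it $H$-expanding} if it is uniformly expanding on every
module $V$ with $V^H=0$. This notion is due to Prohaska, Sert and Shi~\cite{PSS}. Using the work of
Eskin and Lindenstrauss~\cite{EL}, they extended the theorems of Benoist and Quint~\cite{BQ} on stationary measures,
orbit closures and equidistribution from Zariski dense measures to $H$-expanding ones.

To know the scope of these theorems, one has to know where $H$-expanding measures live. A subgroup $\Gamma\subseteq H$ is
{\it epimorphic} if $V^{\Gamma}=V^H$ for every $H$-module $V$. Such subgroups were studied by Bien and
Borel~\cite{BB}; for their dynamics, see \cite{We}, \cite{SW}. The support of an $H$-expanding measure generates an epimorphic
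subgroup \cite[Prop.~3.12]{PSS}. On the other hand, some non-algebraic epimorphic subgroups support no
$H$-expanding measure \cite[Example~3.13]{PSS}. The following problem is posed in \cite[Section~3]{PSS}.

\smallskip

\ (Q) \ Does every algebraic epimorphic subgroup of $H$ support an $H$-expanding probability measure?

\smallskip

A positive answer is given in~\cite{PSS} for parabolic subgroups and for groups containing a split solvable algebraic epimorphic subgroup with a
one-dimensional torus. The first case relies on Shi's computation of the expanding cone of a horospherical subgroup~\cite{Sh}.
The difficulty in general is that infinitely many representations are involved. For a split solvable epimorphic subgroup, each
representation determines a non-empty open cone of admissible drifts (compare~\cite{We}), and one needs a point common to all these cones.
In this paper we answer (Q) in the affirmative, and we determine all $H$-expanding measures with finite first moment.

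In Section~\ref{sec:1}, we consider the cone generated by the weights of all eigenvectors of an algebraic subgroup $F$ in all
representations of a complex semisimple group. This cone is always polyhedral: it is generated by the modular characters of the maximal
parabolic subgroups containing $F$. The tool is the instability theory of Bogomolov~\cite{Bo} and Kempf~\cite{Ke}. The idea of
replacing an unstable vector by a highest weight vector goes back to~\cite{Bo}. It was applied to observable subgroups
in~\cite{Su} and to homogeneous dynamics in~\cite{Ya}.

Section~\ref{sec:2} contains the main criterion (Theorem~\ref{T3}). A measure with finite first moment is $H$-expanding if and only if its support lies in no
proper reductive subgroup, and its drift is positive on the modular character of each maximal parabolic subgroup containing the
support. Equivalently, it is uniformly expanding on one fixed module, the non-trivial part of the exterior algebra of $\Lie H$.
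It was observed in \cite[Remark~1.3]{PSS} that a given homogeneous space requires only finitely many representations, but that list depends on the
ambient group. Our test does not, and it shows that $H$-expansion is an open condition.

In Section~\ref{sec:3}, we answer (Q) with a finitely supported measure (Theorem~\ref{T5}). We also treat arbitrary subgroups: a subgroup carries an
$H$-expanding measure if and only if it is epimorphic and leaves invariant no Busemann function on the symmetric space of $H$.

Section~\ref{sec:4} deals with random walks on homogeneous spaces. In particular, for walks generating an epimorphic subgroup,
$H$-expansion turns out to be necessary for the recurrence theorem of~\cite{PSS}. Examples are collected in Section~\ref{sec:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The weight cone of a subgroup}
\label{sec:1}

In this section, $G$ is a connected semisimple algebraic group over $\CC$ with Lie algebra $\fg$, and $F$ is a Zariski closed
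subgroup of $G$. Neither $F$ nor reductive subgroups are assumed to be connected. Let $\XX(F)$ be the character group of $F$, written additively, and
$\XX(F)_{\RR}:=\XX(F)\otimes_{\ZZ}\RR$. Fix a maximal torus $T_F$ of the identity component $F^0$. A character that is trivial on $T_F$ is
trivial on $F^0$, and hence has finite order. Therefore
\begin{equation}\label{inj}
\text{the restriction map } \XX(F)_{\RR}\to\XX(T_F)_{\RR} \text{ is injective.}
\end{equation}

We call $\chi\in\XX(F)$ a {\it weight} of $F$ if some rational $G$-module contains a vector $v\ne0$ with $fv=\chi(f)v$ for all $f\in F$.
The {\it weight cone} $C(F)\subseteq\XX(F)_{\RR}$ is the convex cone generated by all weights.

Parabolic subgroups supply some weights. Let $Q$ be a maximal proper parabolic subgroup of $G$, and $\fn_Q$ be the Lie algebra of its
unipotent radical. Choose a non-zero vector $w_Q$ on the line $\bigwedge^{\dim\fn_Q}\fn_Q\subset\bigwedge\fg$. The stabilizer of this line is $Q$, which acts
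on it by the {\it modular character} $\delta_Q$. Denote by $E_{\CC}$ the sum of all non-trivial simple submodules of $\bigwedge\fg$. Since $w_Q$ is a
highest weight vector of non-zero weight, it belongs to $E_{\CC}$. Put
$$
\Delta(F):=\{\delta_Q|_F \ : \ Q \text{ is a maximal parabolic subgroup containing } F\}\subset\XX(F)_{\RR}.
$$
This set may be empty.

\begin{theorem}\label{T1}
The set $\Delta(F)$ is finite and generates the cone $C(F)$.
\end{theorem}

\begin{proof}
Every element of $\Delta(F)$ restricts to one of the finitely many weights of $T_F$ in $\bigwedge\fg$. By~\eqref{inj}, the set $\Delta(F)$ is finite.
The vectors $w_Q$ show that $\Delta(F)\subset C(F)$.

For the rest we use Kempf's theorem. A non-zero vector $v$ in a rational $G$-module $V$ is {\it unstable} if $0\in\overline{Gv}$. A one-parameter
subgroup $\xi:\CC^{\times}\to G$ defines a weight decomposition $V=\bigoplus_jV_j$. Let $m(v,\xi)$ be the least $j$ such that $v$ has a non-zero component in $V_j$.
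The parabolic subgroup
$$
P(\xi):=\{g\in G \ : \ \lim_{t\to0}\xi(t)g\xi(t)^{-1} \text{ exists}\}
$$
preserves all subspaces $\bigoplus_{j\ge k}V_j$. Let $\|\xi\|$ be the length given by the Killing form. By \cite[Th.~3.4]{Ke}, for unstable $v$ the
function $m(v,\xi)/\|\xi\|$ attains a positive maximum on the set of non-trivial $\xi$. Moreover, all maximizing, or {\it optimal}, $\xi$ define the same proper
parabolic subgroup $P(\xi)$. We denote it by $P(v)$.

\begin{lemma}\label{L1}
Let $v$ be an unstable $F$-eigenvector of weight $\chi$. Then $F\subseteq P(v)$, and
$$
\chi=\sum_{Q\supseteq P(v)}c_Q\,\delta_Q|_F \quad\text{in } \XX(F)_{\RR},
$$
where the sum is over the maximal parabolic subgroups containing $P(v)$, and all $c_Q$ are positive.
\end{lemma}

\begin{proof}
Let $\xi$ be optimal and $P=P(v)$. For $g\in G$ one has $m(v,g\xi g^{-1})=m(g^{-1}v,\xi)$. So $g\xi g^{-1}$ is optimal whenever $g\in F$ or $g\in P$.
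The first case shows that $F$ normalizes $P$, hence $F\subseteq P$. Choose a maximal torus $T$ of $P$ containing $T_F$. By the second case, we may assume that
$\xi$ takes values in $T$.

Identify $\XX(T)_{\RR}$ with its dual space by means of the Killing form. Let $\Xi\subset\XX(T)$ be the set of weights of the non-zero
$T$-components of $v$, and $\beta$ be the point of $\conv\Xi$ closest to the origin. This point is rational. For any one-parameter subgroup $\eta$ of $T$,
$$
m(v,\eta)=\min_{\omega\in\Xi}(\omega,\eta)\le(\beta,\eta)\le\|\beta\|\,\|\eta\|.
$$
Taking $\eta=\xi$, we see that $\beta\ne0$. Both inequalities are equalities when $\eta$ is a positive multiple of $\beta$, and the second one is strict for all other $\eta\ne0$.
Thus $\xi$ is a positive multiple of $\beta$.

Choose a Borel subgroup $B$ with $T\subset B\subseteq P$. Then $\beta$ is dominant, so it is a combination with positive coefficients of the fundamental
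weights $\varpi_{\alpha}$, where $\alpha$ runs over the simple roots with $(\alpha,\xi)>0$. These roots correspond bijectively to the maximal parabolic
subgroups $Q_{\alpha}\supseteq P$, and $\delta_{Q_{\alpha}}|_T$ is a positive multiple of $\varpi_{\alpha}$. Hence $\beta=\sum_{Q\supseteq P}c_Q\delta_Q|_T$ with $c_Q>0$.

Finally, $v$ is a $T_F$-eigenvector, so every element of $\Xi$ restricts to $\chi|_{T_F}$. The same is then true for $\beta\in\conv\Xi$. It remains to apply~\eqref{inj}.
\end{proof}

Now let $v$ be any $F$-eigenvector, of weight $\chi$. If $\chi$ has finite order, it is zero in $\XX(F)_{\RR}$. Otherwise $\chi(F)=\CC^{\times}$, the vector $v$ is unstable,
and Lemma~\ref{L1} applies. Theorem~\ref{T1} is proved.
\end{proof}

\begin{remark}
Let $F_1$ be the common kernel of the characters of $F$. The weights of $F$ are the degrees occurring in the $\XX(F)$-graded algebra $\Of(G/F_1)$.
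The cone they generate is used in~\cite{Ar} to describe projective embeddings of $G/F$. It is obviously polyhedral if $\Of(G/F_1)$ is finitely generated.
This may fail even for epimorphic $F$, see \cite{BB} and \cite[Section~2]{Ar}, and Theorem~\ref{T1} does not require it.
\end{remark}

The subgroup $F$ is {\it epimorphic} in $G$ if $V^F=V^G$ for all rational $G$-modules, or, equivalently, if $\Of(G/F)=\CC$. The domain $\Of(G/F^0)$ is integral over
$\Of(G/F)$, so this property depends only on $F^0$. The next statement is a variant of Sukhanov's theorem~\cite{Su}; see also~\cite{Pe}. We prove it in the form needed below.

\begin{theorem}\label{T2}
The subgroup $F$ is epimorphic in $G$ if and only if it lies in no proper reductive subgroup of $G$ and $0\notin\conv\Delta(F)$.
\end{theorem}

\begin{proof}
We begin with reductive subgroups.

\begin{lemma}\label{L2}
If $M$ is a proper reductive subgroup of $G$, then $M^0$ fixes a non-zero vector of $E_{\CC}$. In particular, this vector has a finite $M$-orbit.
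\end{lemma}

\begin{proof}
Put $\fm=\Lie M$. The group $M^0$ fixes a non-zero vector $w\in\bigwedge^{\dim\fm}\fm$. If $w$ is not $G$-fixed, take its equivariant projection to $E_{\CC}$.
If $w$ is $G$-fixed, then $\fm$ is a proper ideal of $\fg$, possibly zero. In this case $M^0$ acts trivially on the complementary ideal, which lies in $E_{\CC}$.
\end{proof}

Let $F$ be epimorphic. Then so is $F^0$, and by Lemma~\ref{L2} the group $F$ lies in no proper reductive subgroup. Suppose that $0\in\conv\Delta(F)$.
Since $\Delta(F)$ consists of lattice points, there are maximal parabolic subgroups $Q_1,\dots,Q_s\supseteq F$, $s\ge1$, and positive integers $n_i$ such that
$\sum n_i\delta_{Q_i}|_F$ is the trivial character. Then $F$ fixes $\bigotimes_iw_{Q_i}^{\otimes n_i}$. This vector is not $G$-fixed, because the lines $\CC w_{Q_i}$ are not
$G$-stable. We get a contradiction.

Conversely, assume that $F$ is not epimorphic. Then it fixes a vector $v\ne0$ in a module $V$ with $V^G=0$. If $v$ is unstable, Lemma~\ref{L1} with $\chi=0$ gives
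$0\in\conv\Delta(F)$. Otherwise $\overline{Gv}$ contains a closed orbit $Gu$ with $u\ne0$. The stabilizer $G_u$ is a proper subgroup, and it is reductive by Matsushima's criterion.
By the slice theorem~\cite{Lu}, the orbit $Gu$ has a $G$-stable open neighborhood in which every stabilizer is conjugate to a subgroup of $G_u$. This neighborhood
contains $v$, so $F$ lies in a conjugate of $G_u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A criterion of expansion}
\label{sec:2}

From now on, $H$ is as in the Introduction and $G$ is its universal complexification. Thus $G$ is a connected semisimple algebraic group defined over $\RR$, there is a homomorphism
$H\to G(\RR)$ with finite kernel and open image, and the complexification of any $H$-module is a rational $G$-module. We say that a subgroup $\Gamma\subseteq H$
lies in a subgroup of $G$ if its image does. The {\it Zariski closure} of $\Gamma$ is the closure $F$ of its image in $G$. It is defined over $\RR$, and $\Gamma$ is epimorphic
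in $H$ if and only if $F$ is epimorphic in $G$. In particular, a subgroup of finite index in an epimorphic subgroup is epimorphic.

Let $\fh=\Lie H$, and let $E$ be the sum of all non-trivial simple submodules of $\bigwedge\fh$. Its complexification is $E_{\CC}$. Fix a Euclidean norm on $E$, and put
$$
L(g):=\log\max\bigl(\|g|_E\|,\|g^{-1}|_E\|\bigr).
$$
A probability measure $\mu$ on $H$ has {\it finite first moment} if $L$ is integrable, and {\it finite exponential moments} if $e^{\varepsilon L}$ is integrable for some
$\varepsilon>0$. The corresponding condition then holds in every representation of $H$.

Let $\Gamma_{\mu}$ be the closed subgroup generated by the support of $\mu$, and $F$ be its Zariski closure. The assignment $\chi\mapsto\log|\chi|$ extends linearly to $\XX(F)_{\RR}$.
If $\mu$ has finite first moment, we get a linear function
$$
d_{\mu}(\chi):=\int_H\log|\chi(g)|\,d\mu(g)
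$$
on the span of $C(F)$, the {\it drift} of $\mu$.

\begin{theorem}\label{T3}
Let $\mu$ be a probability measure on $H$ with finite first moment, and $F$ be the Zariski closure of $\Gamma_{\mu}$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] $\mu$ is $H$-expanding;
\item[(2)] $\mu$ is uniformly expanding on $E$;
\item[(3)] $F$ lies in no proper reductive subgroup of $G$, and $d_{\mu}(\delta)>0$ for all $\delta\in\Delta(F)$.
\end{enumerate}
\end{theorem}

The proof uses two classical results on a measure $\mu$ with finite first moment and a non-zero real $H$-module $V$.

\smallskip

(FK) \ {\it There are $\Gamma_{\mu}$-stable subspaces $V=V_0\supsetneq\dots\supsetneq V_r\supsetneq V_{r+1}=0$ and numbers $\beta_0>\dots>\beta_r$ such that for every
$v\in V_i\setminus V_{i+1}$ the sequence $\frac1n\log\|g_n\cdots g_1v\|$ tends to $\beta_i$ almost surely} (Furstenberg--Kifer~\cite{FK}, Hennion~\cite{He}).

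\smallskip

(F) \ {\it If the image of $\Gamma_{\mu}$ in $\SL(V)$ is unbounded and all its subgroups of finite index act irreducibly, then $r=0$ and $\beta_0>0$} (Furstenberg~\cite{Fu}).

\begin{proof}[Proof of Theorem~\ref{T3}]
The implication (1)$\Rightarrow$(2) holds by definition.

Assume (2). Taking real and imaginary parts, we see that every non-zero vector of $E_{\CC}$ almost surely grows exponentially. By Lemma~\ref{L2}, the group $F$ lies in no proper
reductive subgroup. If $Q\supseteq F$ is a maximal parabolic subgroup, then $\frac1n\log\|g_n\cdots g_1w_Q\|$ tends to $d_{\mu}(\delta_Q|_F)$ by the law of large numbers.
So this number is positive, and (3) holds.

Assume (3). Then $0\notin\conv\Delta(F)$, and $\Gamma_{\mu}$ is epimorphic by Theorem~\ref{T2}. By Theorem~\ref{T1},
\begin{equation}\label{pos}
d_{\mu}(\chi)>0 \quad\text{for every weight } \chi \text{ of } F \text{ of infinite order.}
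\end{equation}
By complete reducibility, it suffices to show that $\beta_r>0$ in (FK) for every non-trivial simple real $H$-module $V$. Let $W$ be a minimal non-zero $\Gamma_{\mu}$-stable subspace of $V_r$,
and $k=\dim W$. A non-zero vector $w\in\bigwedge^kW$ is an $F$-eigenvector in $\bigwedge^kV_{\CC}$. Its weight $\chi$ satisfies $\chi(g)=\det(g|_W)$ for $g\in\Gamma_{\mu}$.
Applying (FK) to a basis of $W$ and using Hadamard's inequality, we get
$$
k\beta_r\ \ge\ \lim_{n\to\infty}\frac1n\log|\det(g_n\cdots g_1|_W)|\ =\ d_{\mu}(\chi).
$$
If $\chi$ has infinite order, then $\beta_r>0$ by~\eqref{pos}.

Suppose that $\chi$ has finite order. Then some tensor power of $w$ is fixed by $\Gamma_{\mu}$, hence by $H$. So $W$ is $H$-stable, and $W=V$. In other words, $\Gamma_{\mu}$ acts on $V$ irreducibly.
Let us check the assumptions of (F).

Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma_{\mu}$. By Clifford's theorem, $V$ is a semisimple $\Gamma'$-module. Since $\Gamma'$ is epimorphic, every
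$\Gamma'$-equivariant projection of $V$ is $H$-equivariant. Thus $\Gamma'$ acts irreducibly. Any subgroup of finite index contains such a $\Gamma'$, and so acts irreducibly too.

If the image of $\Gamma_{\mu}$ in $\SL(V)$ were bounded, it would fix a positive definite quadratic form. This form would be $H$-invariant. As $H$ has no compact factors, $V$ would be
trivial, a contradiction. Now (F) gives $\beta_r>0$.
\end{proof}

\begin{corollary}
Let $\gamma_1,\dots,\gamma_s\in H$ generate a subgroup with Zariski closure $F$, and assume that $F$ lies in no proper reductive subgroup of $G$. A probability measure with masses
$p_i>0$ at the points $\gamma_i$ is $H$-expanding if and only if the finitely many linear inequalities
$$
\sum_{i=1}^sp_i\log|\delta(\gamma_i)|>0, \qquad \delta\in\Delta(F),
$$
are satisfied.
\end{corollary}

Equip the set of probability measures with finite first moment with the usual topology: $\mu_j\to\mu$ if the convergence is weak and $\int L\,d\mu_j\to\int L\,d\mu$.

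\begin{corollary}\label{Copen}
The $H$-expanding measures form an open subset in this topology.
\end{corollary}

\begin{proof}
By Theorem~\ref{T3}, we need only consider the module $E$. For a unit vector $v\in E$ and $N\ge1$, put
$$
\Phi_N(\mu,v):=\int\log\|g_N\cdots g_1v\|\,d\mu(g_1)\cdots d\mu(g_N).
$$
The following fact is known, see \cite{EL} and \cite[Section~2]{PSS}. We recall the argument.

\begin{lemma}
The measure $\mu$ is uniformly expanding on $E$ if and only if $\inf_v\Phi_N(\mu,v)>0$ for some $N$.
\end{lemma}

\begin{proof}
If $\Phi_N(\mu,\cdot)\ge c>0$, then $\Phi_{nN}(\mu,\cdot)\ge nc$ for all $n$. The random variables $\frac1n\log\|g_n\cdots g_1v\|$ are bounded in absolute value by $\frac1n\sum_{i\le n}L(g_i)$, so they are uniformly integrable.
Hence all limits in (FK) are at least $c/N$.

Conversely, suppose that for every $N$ there is a unit vector $v_N$ with $\Phi_N(\mu,v_N)<1$. Average the distributions of the points $[g_n\cdots g_1v_N]\in\PP(E)$ over $0\le n<N$, and
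let $\nu$ be a weak limit point of these averages. It is a $\mu$-stationary probability measure, and $\int\Phi_1(\mu,\cdot)\,d\nu\le0$ because $\Phi_1(\mu,\cdot)$ is continuous on $\PP(E)$.
By Birkhoff's theorem, this integral is the mean of $\lim\frac1n\log\|g_n\cdots g_1v\|$ with respect to $\mu^{\NN}\otimes\nu$. So $\mu$ is not uniformly expanding on $E$.
\end{proof}

The integrand defining $\Phi_N$ is continuous in $(g_1,\dots,g_N,v)$ and is bounded in absolute value by $\sum_iL(g_i)$. If $\mu_j\to\mu$, the integrals of this bound converge.
Therefore $\Phi_N$ is jointly continuous in $(\mu,v)$. Since the unit sphere is compact, the condition $\inf_v\Phi_N(\mu,v)>0$ is open.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Subgroups carrying expanding measures}
\label{sec:3}

We start with an arbitrary subgroup $\Gamma\subseteq H$. Its closure in the Lie group topology is denoted by $\overline{\Gamma}$.

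\begin{theorem}\label{T4}
Let $\Gamma$ be a subgroup of $H$ with Zariski closure $F$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] the support of some $H$-expanding probability measure lies in $\overline{\Gamma}$;
\item[(2)] $F$ lies in no proper reductive subgroup of $G$, and there is no $\chi\in\conv\Delta(F)$ such that $\log|\chi|$ vanishes identically on $\Gamma$;
\item[(3)] $\overline{\Gamma}$ is the support of an $H$-expanding probability measure with finite exponential moments;
\item[(4)] some finite subset of $\Gamma$ is the support of an $H$-expanding probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{L2}, the group $F$ lies in no proper reductive subgroup. Expansion of the vectors $w_Q$ shows that almost surely
$\log|\delta(g_n\cdots g_1)|>0$ for all $\delta\in\Delta(F)$ and all large $n$. So for $\chi\in\conv\Delta(F)$ the continuous function $\log|\chi|$ does not vanish identically on $\overline{\Gamma}$, and hence
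not on $\Gamma$. This proves (2).

Assume (2), and consider the homomorphism
$$
\ell:\Gamma\to\RR^{\Delta(F)},\qquad \ell(\gamma)=\bigl(\log|\delta(\gamma)|\bigr)_{\delta\in\Delta(F)}.
$$
The space on the right is finite-dimensional by Theorem~\ref{T1}. By (2), no non-zero vector with non-negative coordinates is orthogonal to $\ell(\Gamma)$. By separation of convex sets, the real span
of $\ell(\Gamma)$ meets the open positive orthant. Then so does its rational span. Clearing denominators, we find $\gamma_0\in\Gamma$ with
$$
\log|\delta(\gamma_0)|>0 \quad\text{for all } \delta\in\Delta(F).
$$
If $\Delta(F)$ is empty, any $\gamma_0$ will do.

Let $\gamma_1,\gamma_2,\dots$ be a dense sequence in $\Gamma$. Choose $p_i>0$ with $\sum_{i\ge1}p_i=1$ and $\sum_{i\ge1}p_ie^{L(\gamma_i)}<\infty$. For $0<\varepsilon<1$, let $\mu$ be the sum of
the mass $1-\varepsilon$ at $\gamma_0$ and the masses $\varepsilon p_i$ at $\gamma_i$, $i\ge1$. This measure has finite exponential moments and support $\overline{\Gamma}$, so the Zariski closure of $\Gamma_{\mu}$ is $F$.
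For small $\varepsilon$, the drift $d_{\mu}$ is positive on the finite set $\Delta(F)$. Then $\mu$ is $H$-expanding by Theorem~\ref{T3}, and (3) holds.

The normalized restrictions of this $\mu$ to the sets $\{\gamma_0,\dots,\gamma_j\}$ converge to $\mu$. By Corollary~\ref{Copen}, they are $H$-expanding for large $j$, and (4) holds as well.
Finally, each of (3) and (4) implies (1).
\end{proof}

If these conditions hold, we say that $\Gamma$ {\it carries} an $H$-expanding measure.

Call a closed subgroup $\Gamma\subseteq H$ with Zariski closure $F$ {\it algebraic} if $\Lie F$ is the complexification of $\Lie\Gamma$. If $H$ is the identity component of a real algebraic group,
this covers the intersections of $H$ with all real algebraic subgroups, and their open subgroups. We can now answer question (Q).

\begin{theorem}\label{T5}
Every algebraic epimorphic subgroup $\Gamma$ of $H$ carries an $H$-expanding probability measure. The measure may be chosen to have finite support, or to have support equal to $\Gamma$ and finite exponential moments.
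\end{theorem}

\begin{proof}
We verify condition (2) of Theorem~\ref{T4}. By Theorem~\ref{T2}, the Zariski closure $F$ lies in no proper reductive subgroup, and $0\notin\conv\Delta(F)$.

Since $F$ is defined over $\RR$, complex conjugation acts on $\XX(F)$ by $\bar\chi(g):=\overline{\chi(\bar g)}$. Extend this action linearly to $\XX(F)_{\RR}$. It sends $\delta_Q|_F$ to $\delta_{\bar Q}|_F$, and so preserves $\Delta(F)$.

Suppose that $\log|\chi|$ vanishes on $\Gamma$ for some $\chi\in\conv\Delta(F)$. Put $\chi':=(\chi+\bar\chi)/2\in\conv\Delta(F)$. On $\Lie\Gamma$, the differential of $\log|\chi|$ equals
$\operatorname{Re}d\chi=d\chi'$. Hence the complex linear form $d\chi'$ vanishes on $\Lie\Gamma$. As $\Gamma$ is algebraic, it vanishes on $\Lie F$, and in particular on $\Lie T_F$. By~\eqref{inj},
we get $\chi'=0$, which contradicts $0\notin\conv\Delta(F)$.
\end{proof}

For non-algebraic subgroups, the remaining obstruction has a geometric meaning. Consider the symmetric space of $H$. The stabilizer of a point at infinity comes from a proper parabolic
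subgroup $P\subset G$ defined over $\RR$. It shifts the corresponding Busemann function by constants. These constants are given by a non-zero dominant real character of $P$, and up to a positive factor
every such character arises from a point at infinity fixed by $P$; see \cite[Ch.~III]{GJT}. In our notation, $\Gamma$ leaves some Busemann function invariant if and only if it lies in a proper parabolic subgroup $P$ defined over $\RR$ and
\begin{equation}\label{bus}
\sum_{Q\supseteq P}c_Q\log|\delta_Q|=0 \quad\text{on } \Gamma
\end{equation}
for some $c_Q\ge0$, not all zero. Here $Q$ runs over the maximal parabolic subgroups of $G$ containing $P$.

\begin{proposition}\label{P1}
A subgroup $\Gamma\subseteq H$ carries an $H$-expanding measure if and only if it is epimorphic and leaves invariant no Busemann function on the symmetric space of $H$.
\end{proposition}

\begin{proof}
Condition (2) of Theorem~\ref{T4} excludes~\eqref{bus}, and by Theorem~\ref{T2} it implies that $\Gamma$ is epimorphic.

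Conversely, let $\Gamma$ be epimorphic and let condition (2) fail. Then there are maximal parabolic subgroups $Q_1,\dots,Q_s\supseteq F$, $s\ge1$, and numbers $c_i>0$ such that $\log|\chi|$ vanishes on $\Gamma$ for
$$
\chi=\sum_{i=1}^sc_i\bigl(\delta_{Q_i}|_F+\delta_{\bar Q_i}|_F\bigr).
$$
We must replace the $Q_i$ by subgroups containing a common real parabolic subgroup. Approximating the $c_i$ by positive rational numbers, we obtain a sequence $\chi_j\to\chi$. All $\chi_j$ and $\chi$
are non-zero by Theorem~\ref{T2}. A positive multiple of $\chi_j$ is the weight of a real vector
$$
v_j=\prod_{i=1}^s\bigl(w_{Q_i}\overline{w_{Q_i}}\bigr)^{n_{ij}}
$$
in a symmetric power of $E_{\CC}$. This vector is unstable. Complex conjugation permutes its optimal one-parameter subgroups, so $P(v_j)$ is defined over $\RR$. By Lemma~\ref{L1}, we have $F\subseteq P(v_j)$, and
$\chi_j$ lies in the cone generated by $\{\delta_Q|_F : Q\supseteq P(v_j)\}$. This is a subset of the finite set $\Delta(F)$. Passing to a subsequence, we may assume that it does not depend on $j$.
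The cone is closed, so it contains $\chi$. This gives~\eqref{bus} with $P=P(v_j)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random walks on homogeneous spaces}
\label{sec:4}

Let $H$ be a subgroup of a real Lie group $\widetilde G$, let $\Lambda\subset\widetilde G$ be a lattice, and $X=\widetilde G/\Lambda$. A probability measure on $X$ is {\it homogeneous} if it is
concentrated on one orbit of its stabilizer. For an $H$-expanding measure $\mu$ with finite exponential moments, the following is proved in \cite[Th.~1.1, 1.4, 1.6]{PSS}:
\begin{enumerate}
\item[(a)] every ergodic $\mu$-stationary probability measure on $X$ is $\Gamma_{\mu}$-invariant and homogeneous;
\item[(b)] for every $x\in X$, the distributions of the points $g_n\cdots g_1x$, $n\ge0$, form a tight family;
\item[(c)] for every $x\in X$, there is a homogeneous measure $\nu_x$ such that almost every trajectory $(g_n\cdots g_1x)_n$ is equidistributed with respect to $\nu_x$.
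\end{enumerate}
Together with Theorem~\ref{T5}, this yields

\begin{corollary}
Every algebraic epimorphic subgroup of $H$ carries a finitely supported probability measure that satisfies {\rm (a)}, {\rm (b)} and {\rm (c)} for all pairs $(\widetilde G,\Lambda)$ simultaneously.
\end{corollary}

Theorem~\ref{T3} also gives a converse to (b), for which one homogeneous space is enough. Let $X_E$ be the space of unimodular lattices in the Euclidean space $E$.

\begin{proposition}
Let $\mu$ have finite exponential moments, and let $\Gamma_{\mu}$ be epimorphic. Then $\mu$ is $H$-expanding if and only if {\rm (b)} holds for $X=X_E$.
\end{proposition}

\begin{proof}
If $\mu$ is $H$-expanding, apply (b) to the image of $H$ in $\SL(E)$.

Suppose that $\mu$ is not $H$-expanding. By Theorems~\ref{T2} and~\ref{T3}, there is a maximal parabolic subgroup $Q$ containing $\Gamma_{\mu}$ such that $\log|\delta_Q|$ has non-positive $\mu$-mean.
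This function is square integrable. It is not $\mu$-almost everywhere zero, for otherwise $\Gamma_{\mu}$ would fix the vector $w_Q\otimes\overline{w_Q}$, which is not $H$-fixed. By the law of large numbers if the mean is negative, and by
the central limit theorem if it is zero,
$$
\liminf_{n\to\infty}\ \mu^{\NN}\bigl\{|\delta_Q(g_n\cdots g_1)|<\varepsilon\bigr\}\ge\frac12 \quad\text{for every } \varepsilon>0.
$$
Rescale $w_Q$ so that $u:=\operatorname{Re}w_Q\ne0$. Then $\|gu\|\le|\delta_Q(g)|\,\|w_Q\|$ for $g\in\Gamma_{\mu}$. Let $x\in X_E$ be a lattice containing $u$. On a compact subset $K\subset X_E$, the length of a shortest non-zero
lattice vector is bounded away from zero. Hence the upper limit of the probabilities of the events $g_n\cdots g_1x\in K$ is at most $1/2$, and (b) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}
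\label{sec:5}

\begin{example}\label{E1}
Let $H=\SL(n,\RR)$. A maximal parabolic subgroup $Q\subset\SL(n,\CC)$ is the stabilizer of a subspace $0\ne W\subsetneq\CC^n$, and $\delta_Q(g)=\det(g|_W)^n$.
So a measure $\mu$ with finite first moment is $H$-expanding if and only if $\Gamma_{\mu}$ lies in no proper reductive subgroup and
$$
\int\log|\det(g|_W)|\,d\mu(g)>0
$$
for every $\Gamma_{\mu}$-stable subspace $0\ne W\subsetneq\CC^n$.
\end{example}

\begin{example}
Let $\Gamma=A\ltimes U$ be a connected algebraic epimorphic subgroup, where $A$ is the identity component of an $\RR$-split torus and $U$ is unipotent. Following~\cite{Sh}, define the {\it expanding cone} as the set of
$a\in\Lie A$ such that all eigenvalues of $a$ on $V^U$ are positive for every non-trivial simple $H$-module $V$. The weights of $A$ on these spaces are non-zero elements of $C(F)$, and they include
$\Delta(F)$. By Theorem~\ref{T1}, the expanding cone is
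$$
\{a\in\Lie A \ : \ d\delta(a)>0 \text{ for all } \delta\in\Delta(F)\}.
$$
Thus it is an open rational polyhedral cone, and it is non-empty by Theorem~\ref{T2}. For horospherical $U$, this cone was computed in~\cite{Sh}.
\end{example}

\begin{example}
Let $H=\SL(3,\RR)$, let $U$ be the upper unitriangular subgroup, and
$$
\Gamma=\{\diag(e^{a_1t},e^{a_2t},e^{a_3t}) \ : \ t\in\RR\}\ltimes U,\qquad a_1+a_2+a_3=0.
$$
The group $U$ lies in no proper reductive subgroup $M$. Indeed, an $M$-stable complement to $\Lie M$ in $\fg$ would contain a non-zero $U$-fixed vector, whereas all such vectors are highest root vectors and lie in $\Lie M$.
The proper non-zero $\Gamma$-stable subspaces of $\CC^3$ are $\langle e_1\rangle$ and $\langle e_1,e_2\rangle$. The corresponding functions $\log|\delta_Q|$ are $3a_1t$ and $-3a_3t$.
By Theorem~\ref{T4}, the group $\Gamma$ carries an $H$-expanding measure if and only if $a_1a_3<0$.

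If $a_1/a_3$ is positive and irrational, then $\Gamma$ is Zariski dense in a Borel subgroup, hence epimorphic, but it leaves a Busemann function invariant.
This is the phenomenon found in \cite[Example~3.13]{PSS}. By Proposition~\ref{P1}, it is the only obstruction for an epimorphic subgroup.
\end{example}

\begin{example}
In Theorem~\ref{T3}, the module $E$ can be replaced neither by the adjoint module nor by the sum of the fundamental modules. Again let $H=\SL(3,\RR)$.

Take a finitely supported measure that generates a Zariski dense subgroup of the upper triangular group, and for which the logarithms of the absolute values of the diagonal entries have means $-1$, $3$, $-2$.
Every non-zero $\Gamma_{\mu}$-stable subspace of $\fh$ contains the highest root vector, whose exponent is $1$. By (FK), the measure is uniformly expanding on $\fh$. But it contracts $e_1\in\RR^3$.

On the other hand, a finitely supported measure generating a Zariski dense subgroup of $\SO(2,1)^0$ is uniformly expanding on $\RR^3$ and on $\bigwedge^2\RR^3$ by (F).
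It is not $H$-expanding, since it fixes a non-zero quadratic form.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ar} I.~V.~Arzhantsev, {\it Projective embeddings of homogeneous spaces with small boundary}, Izv. Math. {\bf 73} (2009), 437--453.

\bibitem{BQ} Y.~Benoist and J.-F.~Quint, {\it Stationary measures and invariant subsets of homogeneous spaces (III)}, Ann. of Math. {\bf 178} (2013), 1017--1059.

\bibitem{BB} F.~Bien and A.~Borel, {\it Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I, II}, C. R. Acad. Sci. Paris S\'er. I {\bf 315} (1992), 649--653 and 1341--1346.

\bibitem{Bo} F.~A.~Bogomolov, {\it Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. {\bf 13} (1979), 499--555.

\bibitem{EL} A.~Eskin and E.~Lindenstrauss, {\it Random walks on locally homogeneous spaces}, preprint.

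\bibitem{Fu} H.~Furstenberg, {\it Noncommuting random products}, Trans. Amer. Math. Soc. {\bf 108} (1963), 377--428.

\bibitem{FK} H.~Furstenberg and Y.~Kifer, {\it Random matrix products and measures on projective spaces}, Israel J. Math. {\bf 46} (1983), 12--32.

\bibitem{GJT} Y.~Guivarc'h, L.~Ji and J.~C.~Taylor, {\it Compactifications of Symmetric Spaces}, Progress in Math. {\bf 156}, Birkh\"auser, 1998.

\bibitem{He} H.~Hennion, {\it Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes}, Z. Wahrsch. Verw. Gebiete {\bf 67} (1984), 265--278.

\bibitem{Ke} G.~R.~Kempf, {\it Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

\bibitem{Lu} D.~Luna, {\it Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem{Pe} A.~V.~Petukhov, {\it A geometric description of epimorphic subgroups}, Russian Math. Surveys {\bf 65} (2010), 977--978.

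\bibitem{PSS} R.~Prohaska, C.~Sert and R.~Shi, {\it Expanding measures: Random walks and rigidity on homogeneous spaces}, Forum Math. Sigma {\bf 11} (2023), e59; arXiv:2104.09546.

\bibitem{SW} N.~A.~Shah and B.~Weiss, {\it On actions of epimorphic subgroups on homogeneous spaces}, Ergodic Theory Dynam. Systems {\bf 20} (2000), 567--592.

\bibitem{Sh} R.~Shi, {\it Expanding cone and applications to homogeneous dynamics}, Int. Math. Res. Not. (2021), no.~9, 7060--7095.

\bibitem{Su} A.~A.~Sukhanov, {\it Description of the observable subgroups of linear algebraic groups}, Math. USSR Sb. {\bf 65} (1990), 97--108.

\bibitem{We} B.~Weiss, {\it Finite dimensional representations and subgroup actions on homogeneous spaces}, Israel J. Math. {\bf 106} (1998), 189--207.

\bibitem{Ya} P.~Yang, {\it Equidistribution of expanding translates of curves and Diophantine approximation on matrices}, Invent. Math. {\bf 220} (2020), 909--948.

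\end{thebibliography}

\end{document}
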